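\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\m}{\mathfrak m}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Free boundaries at the singular set of a weight]{The shape of the free boundary at the singular set of a weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how the free boundary of a one-phase minimizer meets the singular set of the $A_2$ weight $\dist(\cdot,\N)^\alpha$, $\alpha<0$, in $\R^d$. If $\N$ is a hypersurface, then outside a closed set of dimension at most $d-3$ the free boundary crosses $\N$ with a corner. Two $C^{1,\sigma}$ sheets meet along a $C^\infty$ edge, and both form with $\N$ an explicit angle that depends only on $\alpha$. In dimension three the exceptional set is empty for generic boundary data. If $\N$ has codimension two, the whole contact set has dimension at most $d-3$, and this is sharp.
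\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider nonnegative local minimizers of the cavitation functional
\begin{equation}\label{J}
J(u,\Omega)=\int_\Omega\big(\omega\,|\nabla u|^2+\chi_{\{u>0\}}\big)\,dz,
\qquad \omega=\theta\,\dist(\cdot,\N)^\alpha .
\end{equation}
Here $\Omega\subset\R^d$ is a bounded domain, $d\ge2$, $\N$ is a smooth submanifold of codimension $m$, and $\theta$ is smooth and positive. The exponent ranges over $-m<\alpha<0$, which is the whole range in which $\omega$ is a singular $A_2$ weight.

The case $\omega\equiv1$ is the problem of Alt and Caffarelli \cite{AC}. Its free boundary is now known to be smooth outside a set of dimension at most $d-7$; see \cite{W,CJK,JS,O}. Lamboley, Sire and Teixeira \cite{LST} introduced the problem for singular $A_2$ weights, with powers of a distance among their main examples. They singled out the free boundary points at which $\omega=+\infty$, where the classical theory does not apply. They showed that minimizers grow from such points exactly like $r^\beta$, where
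\[
\beta:=1-\frac\alpha2>1 .
\]
This gives the size of $u$. It leaves open the shape of the free boundary at those points, and even whether they occur. The later work \cite{NNS}, on a volume constrained problem with $A_2$ weights, concerns the regularity of $u$. We know of no earlier regularity theorem for the free boundary of \eqref{J} on $\N$.

Let $\Gamma(u)$ be the set of free boundary points on $\N$. We prove the following.

\begin{enumerate}
\item \emph{A hypersurface is crossed with a universal corner} (Theorems \ref{main} and \ref{smooth}). Let $m=1$. Outside a closed set $\Sigma(u)$ of dimension at most $d-3$, the set $\Gamma(u)$ is a $C^\infty$ manifold of dimension $d-2$. Along it, $u$ has a unique and explicit blow-up, and the free boundary consists of two $C^{1,\sigma}$ sheets, one on each side of $\N$. Each sheet forms with $\N$ the angle $\vt_\alpha\in(0,\pi/2)$, which is the only zero in $(0,\pi)$ of
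\begin{equation}\label{g0}
g_0(\vt)={}_2F_1\Big(\frac\alpha2-1,\ \frac\alpha2+1;\ \frac{1+\alpha}2;\ \sin^2\frac\vt2\Big).
\end{equation}

\item \emph{Low dimensions} (Theorems \ref{main} and \ref{generic}). The set $\Sigma(u)$ is empty if $d=2$ and locally finite if $d=3$. If $d=3$, it is empty for all but countably many multiples of any boundary datum.

\item \emph{Codimension two} (Theorem \ref{codim2}). If $m=2$, then $\dim\Gamma(u)\le d-3$, and this is sharp. In particular, for the planar weight $|z|^\alpha$ the origin is never a free boundary point.
\end{enumerate}

For $m\ge3$ the manifold $\N$ itself has dimension at most $d-3$, so these results describe the free boundary up to codimension three for every weight in \eqref{J}. We do not decide whether the bound $d-3$ is attained when $m=1$.

The corner in (1) is reminiscent of the Stokes corner of water waves \cite{VW}. There, and in \cite{Mc}, the degenerate weight multiplies the volume term and the operator is the Laplacian. Three other works are close to ours. Ferreri and Velichkov \cite{FV} let the volume term jump across a hypersurface, and prove tangential contact outside a set of dimension $d-3$. Gasparetto, Paiano and Velichkov \cite{GPV} prove orthogonal contact for perimeters weighted by a positive power of a distance. Allen and Chang-Lara \cite{ACL} show that on a two-dimensional cone of total angle less than $2\pi$ the free boundary avoids the vertex.

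Our proofs rest on a monotonicity formula of Weiss type \cite{W}, a classification of the homogeneous minimizers in the plane, and an $\eps$-regularity theorem at a wedge. The last of these uses no Harnack inequality for the nonlinear problem. We show first that closeness to a wedge at one scale forces closeness at all nearby contact points and all smaller scales. This supplies the compactness needed to linearize.

Section \ref{setup} fixes the notation and quotes the results we use. Sections \ref{growth} and \ref{blow} deal with compactness and blow-ups. Section \ref{planar} classifies the planar cones and settles codimension two. Sections \ref{reg} and \ref{edge} contain the regularity theory in codimension one, and Section \ref{gen} treats generic data and draws two corollaries.

\section{Mathematical set-up}\label{setup}

Unless stated otherwise, we assume:
\begin{itemize}
\item[(H)] In a neighborhood of $\overline\Omega$, the set $\N$ is a properly embedded smooth submanifold of codimension $m$, $\theta$ is smooth and positive, and $\omega=\theta\dist(\cdot,\N)^\alpha$ with $-m<\alpha<0$.
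\end{itemize}
A \emph{minimizer} in $\Omega$ is a function $0\le u\in H^1_{\rm loc}(\Omega,\omega)$ such that $J(u,D)\le J(v,D)$ whenever $D\Subset\Omega$ is open and $v-u\in H^1_0(D,\omega)$. We write
\[
F(u)=\Omega\cap\partial\{u>0\},\qquad \Gamma(u)=F(u)\cap\N .
\]
Dimension always means Hausdorff dimension.

Near a point of $\N$ we use Fermi coordinates $z=(x,y)\in\R^{d-m}\times\R^m$, in which $\dist(z,\N)=|y|$. The functional becomes
\[
J_{A,q}(u,D)=\int_D\big(|y|^\alpha A\nabla u\cdot\nabla u+q\,\chi_{\{u>0\}}\big)\,dz .
\]
The symmetric matrix $A$ and the function $q$ are smooth and positive. On $\{y=0\}$ we have $A=\mathrm{diag}(A',aI_m)$ with $a$ scalar, and if $m=1$ this holds everywhere. We call such coefficients \emph{admissible}. The model functional is $J_0:=J_{I,1}$.

Put $d\mu=|y|^\alpha dz$ and $L=\dv(|y|^\alpha A\nabla\,\cdot\,)$. The measure $\mu$ is doubling, and there is $\eta_0>0$ with $\mu(S)/\mu(B)\le C(|S|/|B|)^{2\eta_0}$ for all measurable subsets $S$ of a ball $B$. We use two known results.

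\begin{theorem}[\cite{FKS,HKM}]\label{FKS}
Let $A$ be measurable and uniformly elliptic, and let $B$ be a ball of radius $r$. The following hold with constants independent of $B$.
\begin{enumerate}
\item[(a)] $\int_B\varphi^2d\mu\le Cr^2\int_B|\nabla\varphi|^2d\mu$ for $\varphi\in H_0^1(B,\mu)$.
\item[(b)] If $h\ge0$ and $Lh\ge0$ in $B$, then $\sup_{\frac12B}h\le C(\fint_Bh^2d\mu)^{1/2}$.
\item[(c)] Nonnegative solutions of $Lh=0$ satisfy the Harnack inequality.
\item[(d)] Bounded solutions of $Lh=\dv(|y|^\alpha f)$, with $f\in L^\infty$, satisfy a scale invariant interior H\"older estimate.
\end{enumerate}
\end{theorem}

Call a point of $F(u)\setminus\{y=0\}$ \emph{smooth} if near it $\{u>0\}$ is one side of a smooth hypersurface and $u$ is smooth up to that hypersurface. At such points
\begin{equation}\label{bern}
|y|^\alpha A\nabla u\cdot\nabla u=q .
\end{equation}

\begin{theorem}[\cite{AC,W,CJK,D,DFS,KN}]\label{classical}
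Consider minimizers with admissible coefficients, away from $\{y=0\}$.
\begin{enumerate}
\item[(a)] If $d\le3$, every free boundary point is smooth.
\item[(b)] Suppose that $u_j\to u$ uniformly, that the coefficients converge in $C^2$, and that $z$ is a smooth point of $F(u)$. Then in a fixed neighborhood of $z$, for large $j$, the sets $\{u_j>0\}$ are epigraphs with uniform $C^{1,\gamma}$ bounds for some $\gamma>0$. The $u_j$ are uniformly $C^{1,\gamma}$ in the closures of these sets.
\end{enumerate}
\end{theorem}

\section{Growth and compactness}\label{growth}

In this section $A$ and $q$ are only measurable and lie between two fixed positive constants. We need the growth estimates of \cite{LST} for balls with arbitrary centers, so we include a proof. For $B=B_r(z_0)$ set
\[
s(B)=r\,(r+|y_0|)^{|\alpha|/2},
\]
so that $s(B)^2\mu(B)$ is comparable to $r^2|B|$.

\begin{lemma}\label{basic}
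Let $u$ minimize $J_{A,q}$ near $\overline B$, where $B=B_r(z_0)$.
\begin{enumerate}
\item[(a)] $u$ is locally H\"older continuous, with bounds controlled by $\sup u$. Moreover $Lu\ge0$, and $Lu=0$ in $\{u>0\}$.
\item[(b)] If $u(z_0)=0$, then $\sup_{\frac12B}u\le Cs(B)$ and $J_0(u,\frac14B)\le C|B|$.
\item[(c)] If $\sup_Bu\le c\,s(B)$, then $u=0$ in $\frac12B$.
\item[(d)] If $u(z_0)=0$, then $|\{u=0\}\cap B|>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Comparison with $u-t\varphi$, for $\varphi\ge0$ and $t>0$, gives $Lu\ge0$. Let $h$ solve $Lh=0$ in $B$ with the boundary values of $u$. Then $h\ge u$, and minimality gives $\int_B|\nabla(h-u)|^2d\mu\le C|\{u=0\}\cap B|$. Hence $\fint_B(h-u)^2d\mu\le Cs(B)^2$.

Fix $z\in\frac12B$. Put $B^0=B$ and $B^k=B_{2^{-k}r}(z)$ for $k\ge1$, and let $h_k$ be the analogous replacement of $u$ in $B^k$. By the last estimate and Theorem \ref{FKS}(b),
\[
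|h_k(z)-h_{k+1}(z)|\le Cs(B^k)\le C2^{-k}s(B).
\]
In the same way $h_k(z)\to u(z)$ at Lebesgue points of $u$. Therefore
\[
0\le h-u\le Cs(B)\quad\text{a.e. in }\tfrac12B .
\]
This holds in every ball, so the H\"older estimate for $h$ gives the one for $u$. The equation in $\{u>0\}$ follows. The Harnack inequality for $h$ and the Caccioppoli inequality give (b). If $u>0$ a.e. in $B$, then $u=h>0$, which proves (d).

For (c), suppose that $\sup_Bu\le\eps s(B)$. Compare $u$ with $(1-\zeta)u$, where the cutoff $\zeta$ equals $1$ on $\frac12B$ and is supported in $\frac34B$. With the Caccioppoli inequality, this yields $|\{u>0\}\cap\frac12B|\le C\eps^2|B|$. By Theorem \ref{FKS}(b),
\[
\sup_{\frac14B}u\le C\eps^{1+\eta_0}s(B)\le\eps\, s(\tfrac14B)
\]
if $\eps$ is small. Iterating, we find $u(z_0)=0$. Apply this to the balls $B_{r/2}(z)$ with $z\in\frac12B$.
\end{proof}

\begin{lemma}\label{compact}
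Let $u_j$ be locally uniformly bounded minimizers of $J_{A_j,q_j}$ in $D$, with $(A_j,q_j)\to(A,q)$ a.e. Then a subsequence converges locally uniformly and in $H^1_{\rm loc}(D,\mu)$ to a minimizer $u$ of $J_{A,q}$. Moreover $\chi_{\{u_j>0\}}\to\chi_{\{u>0\}}$ in $L^1_{\rm loc}$, and limits in $D$ of points of $F(u_j)$ belong to $F(u)$.
\end{lemma}

\begin{proof}
Lemma \ref{basic}(a) and the Caccioppoli inequality give uniform and weak convergence. Let $v$ be a competitor with $v=u$ outside $D'\Subset D$. After enlarging $D'$, we may assume that $\partial D'$ is null for Lebesgue measure and for a weak limit of $|\nabla u_j|^2d\mu$. Compare $u_j$ with $\zeta v+(1-\zeta)u_j$, where $\zeta=1$ on $D'$ and $\zeta$ is supported in the $\rho$-neighborhood of $D'$. Letting $j\to\infty$ and then $\rho\to0$ gives
\[
\limsup_j J_{A_j,q_j}(u_j,D')\le J_{A,q}(v,D').
\]
Both terms of the energy are lower semicontinuous, so $u$ is a minimizer. The choice $v=u$ shows that both terms converge, which gives the strong convergences. The last assertion follows from Lemma \ref{basic}(c).
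\end{proof}

\section{Homogeneous blow-ups}\label{blow}

From now on the coefficients are admissible. For $p\in\Gamma(u)$ we normalize and rescale:
\[
u^p(z)=a(p)^{\alpha/4}q(p)^{-1/2}\,u\big(p+A(p)^{1/2}z\big),\qquad u^p_r(z)=r^{-\beta}u^p(rz).
\]
These functions are minimizers for admissible coefficients with $A(0)=I$ and $q(0)=1$. Following \cite{W}, define
\[
W(u,r)=r^{-d}J_0(u,B_r)-\beta\,r^{-d-1}\int_{\partial B_r}|y|^\alpha u^2 .
\]

\begin{lemma}\label{weiss}
Let $u$ be a minimizer in $B_{4R}$, with $0\in\Gamma(u)$ and $|A-I|+|q-1|\le\eta|z|$. Then for a.e. $r<R$,
\[
\frac{d}{dr}W(u,r)\ge r^{-d-2}\int_{\partial B_r}|y|^\alpha(z\cdot\nabla u-\beta u)^2-C\eta .
\]
\end{lemma}

\begin{proof}
The function $W(u,\cdot)$ is locally absolutely continuous. Let $\hat u$ be the $\beta$-homogeneous extension of $u|_{\partial B_r}$. Since $\alpha+2\beta=2$, differentiation gives
\[
\frac{d}{dr}W=\frac d{r^{d+1}}\big(J_0(\hat u,B_r)-J_0(u,B_r)\big)+\frac1{r^{d+2}}\int_{\partial B_r}|y|^\alpha(z\cdot\nabla u-\beta u)^2 .
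\]
Minimality gives $J_0(\hat u,B_r)\ge(1-C\eta r)J_0(u,B_r)$, and $J_0(u,B_r)\le Cr^d$.
\end{proof}

Thus the density $\Theta(u,p)=W(u^p,0+)$ exists. By Lemmas \ref{compact} and \ref{weiss}, it is upper semicontinuous in $(u,p)$ when the coefficients converge in $C^1$.

A \emph{cone} will mean a nonzero $\beta$-homogeneous minimizer of $J_0$ in the whole space. By Lemmas \ref{basic}--\ref{weiss}, each sequence $r_j\to0$ has a subsequence along which $u^p_{r_j}$ converges to a cone $V$. We call $V$ a \emph{blow-up} of $u$ at $p$. Integration by parts gives
\begin{equation}\label{vol}
\Theta(u,p)=W(V,1)=|\{V>0\}\cap B_1| .
\end{equation}

Cones have three standard properties.
\begin{itemize}
\item If $p\in\Gamma(V)$, then $W(V(p+\cdot),r)$ increases to $\Theta(V,0)$ as $r\to\infty$. Hence $\Theta(V,p)\le\Theta(V,0)$. Equality holds exactly when $V$ is also homogeneous about $p$, that is, invariant along $\R p$. Such points form a subspace of $\{y=0\}$, the \emph{spine} of $V$.
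\item A blow-up of $V$ at $p\ne0$ is invariant along $\R p$.
\item A $\beta$-homogeneous function that is independent of some of the $x$ variables is a cone if and only if it is a cone in the remaining variables. One direction is Fubini's theorem. For the other, cut off a competitor at the ends of a long cylinder.
\end{itemize}

For $m\le2$, let $\Sigma(u)$ be the set of points of $\Gamma(u)$ at which every blow-up has a spine of dimension at most $d-3$. It is empty if $d=2$.

\begin{lemma}\label{strat}
If $d\ge3$, then $\dim\Sigma(u)\le d-3$.
\end{lemma}

\begin{proof}
Fix $\eps>0$ and $p\in\Sigma(u)$. There is $\delta>0$ such that for each $r<\delta$ the set
\[
\{p'\in\Gamma(u)\cap B_r(p):\ \Theta(u,p')\ge\Theta(u,p)-\delta\}
\]
lies within distance $\eps r$ of a $(d-3)$-plane through $p$. Otherwise, by upper semicontinuity, some blow-up would have a point of maximal density outside its spine.

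Sort the points of $\Sigma(u)$ by the size of $\delta$ and the value of $\Theta$. This splits $\Sigma(u)$ into countably many sets, each of which is $\eps r$-close to a $(d-3)$-plane in all small balls of radius $r$ centered on it. The covering argument of \cite[\S3.4]{S2} bounds their dimension by a number that tends to $d-3$ as $\eps\to0$.
\end{proof}

\section{Planar cones}\label{planar}

Lemma \ref{strat} leaves us with cones in $\R^2$. We write them in polar coordinates as $V=r^\beta g(\vt)$.

Let first $m=1$, so that $(x,y)=(r\cos\vt,r\sin\vt)$. Where $g>0$,
\begin{equation}\label{ode}
(|\sin\vt|^\alpha g')'+\Big(1-\frac{\alpha^2}4\Big)|\sin\vt|^\alpha g=0 .
\end{equation}
Both $g$ and $|\sin\vt|^\alpha g'$ are continuous across the axis. Let $g_0$ and $g_1$ be the solutions for which this pair equals $(1,0)$ and $(0,1)$ at $\vt=0$. Then $g_1$ is odd, and $g_0$ is the smooth even function \eqref{g0}.

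On $(0,\pi)$, the function $h=(\sin\vt)^{\alpha/2}g$ solves
\begin{equation}\label{h}
h''+h=\frac{\kappa\,h}{\sin^2\vt},\qquad\kappa=\frac{\alpha(\alpha-2)}4>0 .
\end{equation}
Let $h_0,h_1$ correspond to $g_0,g_1$. Their Wronskian is $h_0h_1'-h_1h_0'=1$.

\begin{lemma}\label{odelemma}
\begin{enumerate}
\item[(a)] A nonzero solution of \eqref{h} has at most one zero in $(0,\pi)$.
\item[(b)] The function $h_1/\sin\vt$ is positive and has positive derivative on $(0,\pi)$.
\item[(c)] The function $h_0$ vanishes at some $\vt_\alpha\in(0,\pi/2)$ and is strictly decreasing on $(0,\vt_\alpha]$.
\item[(d)] $h_0(t)+h_0(\pi-t)<0$ for $0<t<\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $f$ by $f(\cot\vt)=h(\vt)/\sin\vt$. Then $(1+s^2)f''(s)=\kappa f(s)$ on $\R$, so $ff'$ is strictly increasing. This proves (a). For $h=h_1$, the function $f$ is positive and convex for large $s$, and tends to $0$ as $s\to+\infty$. Thus $ff'<0$ everywhere, which is (b).

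The function $\cos\vt$ solves \eqref{ode} with $1+\alpha$ in place of $1-\alpha^2/4$. Green's identity gives
\[
\Big(-\alpha-\frac{\alpha^2}4\Big)\int_0^{\pi/2}g_0\cos\vt\,\sin^\alpha\vt\,d\vt=-g_0(\pi/2).
\]
The first factor is positive, so $g_0$ has a zero $\vt_\alpha\in(0,\pi/2)$. On $(0,\vt_\alpha)$ both $g_0$ and $(\sin\vt)^{\alpha/2}$ are positive and decreasing. This proves (c).

Finally, $h_0(t)+h_0(\pi-t)$ solves \eqref{h}, is symmetric about $\pi/2$, and is negative there. By (a) it has no zero.
\end{proof}

From the series \eqref{g0} one sees that $\vt_\alpha\to\pi/2$ as $\alpha\to0$ and that $\vt_\alpha\to0$ as $\alpha\to-1$. The \emph{wedge} is the function
\begin{equation}\label{U}
U=\frac{r^\beta g_0(\vt)}{|h_0'(\vt_\alpha)|}\quad\text{for }|\vt|<\vt_\alpha,\qquad U=0\quad\text{otherwise}.
\end{equation}
It satisfies $|y|^\alpha|\nabla U|^2=1$ on its two boundary rays.

\begin{theorem}\label{cones}
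Let $d=2$. If $m=1$, every cone equals $U(x,y)$ or $U(-x,y)$. If $m=2$, there is no cone.
\end{theorem}

\begin{proof}
Let $V$ be a cone. In the first three steps $m=1$.

\emph{Step 1: each component of $\{V>0\}$ contains a half-axis.} The points $(\pm1,0)$ are not in $F(V)$. Indeed, a blow-up there would have the form $c_\pm|y|^\beta$ on $\{\pm y>0\}$, and $|y|^\beta$ is not a solution because $\beta\ne1-\alpha$. By Lemma \ref{odelemma}(a), no component has both boundary rays and its interior in one open half-plane $\{\pm y>0\}$. The claim follows.

\emph{Step 2: $V$ is not positive on both half-axes.} We use the translation argument of Savin and Valdinoci \cite{SV}. Let $\zeta$ be the logarithmic cutoff that equals $1$ on $B_4$ and $0$ outside $B_R$. Define $V_\pm$ by $V_\pm(z\pm\zeta(z)e_1)=V(z)$. These deformations preserve the weight. With all energies taken in $B_R$,
\[
J_0(V_+)+J_0(V_-)-2J_0(V)=\int\frac{2|y|^\alpha(\partial_1V)^2|\nabla\zeta|^2}{1-(\partial_1\zeta)^2}\le\frac C{\log R}.
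\]
Both $V_-$ and $\min(V,V_+)$ compete with $V$. Also, the energies of $\max(V,V_+)$ and $\min(V,V_+)$ add up to $J_0(V)+J_0(V_+)$. It follows that
\[
J_0(\max(V,V_+))\le J_0(V)+C/\log R .
\]
In $B_2$ this maximum is $\widetilde V=\max(V,V(\cdot-e_1))$. Letting $R\to\infty$, we conclude that $\widetilde V$ is a minimizer in $B_2$.

Suppose that $V(\pm1,0)>0$. Then $\widetilde V-V$ is a nonnegative solution in a connected neighborhood of $(0,1]\times\{0\}$. It vanishes near $e_1$ and is positive near the origin. This contradicts the Harnack inequality.

\emph{Step 3: symmetry.} After a reflection in $x$, we now have
\[
\{V>0\}=\{-\vt_-<\vt<\vt_+\},\qquad \vt_\pm\in(0,\pi),
\]
and $g=c_0g_0+c_1g_1$ there. By \eqref{bern}, the function $c_0h_0\pm c_1h_1$ vanishes at $\vt_\pm$ with derivative $-1$. Its Wronskians with $h_1$ and $h_0$ give
\begin{equation}\label{match}
h_1(\vt_+)=c_0=h_1(\vt_-),\qquad -h_0(\vt_+)=c_1=h_0(\vt_-).
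\end{equation}
If $c_1=0$, then $V=U$. Otherwise we may assume $c_1>0$, so that $\vt_-<\vt_\alpha<\vt_+$. Since $h_1$ increases on $(0,\pi/2]$, we have $t:=\pi-\vt_+<\pi/2$. By Lemma \ref{odelemma}(b),
\[
h_1(t)<h_1(\pi-t)=h_1(\vt_-),
\]
and so $t<\vt_-$. Parts (d) and (c) of that lemma now give
\[
-h_0(\vt_+)>h_0(t)>h_0(\vt_-),
\]
in contradiction with \eqref{match}.

\emph{Step 4: the case $m=2$.} Now the weight is $r^\alpha$, and $g''+k^2g=0$ in $\{g>0\}$, with $k=(1-\alpha^2/4)^{1/2}\in(0,1)$. Thus $\{g>0\}$ is a single arc of length $\pi/k>\pi$, and $k>1/2$ by Lemma \ref{basic}(d). After a rotation, \eqref{bern} gives
\[
V=P^+,\qquad P=k^{-1}r^\beta\cos k\vt,\qquad|\vt|\le\pi .
\]
The function $P$ is continuous. It is a subsolution in $\R^2$, since for $\varphi\ge0$
\[
\int r^\alpha\nabla P\cdot\nabla\varphi=-2\sin(k\pi)\int_0^\infty r^{\alpha/2}\varphi(-r,0)\,dr\le0 .
\]
Let $\zeta\ge0$ be a standard cutoff that equals $1$ on $B_R$ and $0$ outside $B_{2R}$. Put $\varphi=(P+\zeta)^+-V\ge0$ and $D=\{-\zeta<P\le0\}$. Expanding the square, we obtain
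\begin{multline*}
J_0(V+\varphi,B_{2R})-J_0(V,B_{2R})\\
=2\int r^\alpha\nabla P\cdot\nabla\varphi+\int_{\{P+\zeta>0\}}r^\alpha|\nabla\zeta|^2+\int_D(1-r^\alpha|\nabla P|^2).
\end{multline*}
The first term is nonpositive and the second is $O(R^\alpha)$. The last integrand equals $-(\beta^2/k^2-1)\cos^2k\vt\le0$, and $D$ contains $\{-1<P<0\}\cap B_1$. The sum is therefore negative for large $R$, so $V$ is not a minimizer.
\end{proof}

The next result shows that contact points do occur. In particular, $U$ is a minimizer.

\begin{proposition}\label{exist}
If $d\ge m+1$, there is a cone whose spine has dimension at least $d-m-1$.
\end{proposition}

\begin{proof}
It suffices to find a minimizer of $J_0$ in dimension $m+1$ with $\Gamma(u)\ne\emptyset$, and to extend a blow-up trivially. Let $\varphi>0$ be the first Dirichlet eigenfunction of
\[
-\dv(|y|^\alpha\nabla\varphi)=\nu^2|y|^\alpha\varphi\quad\text{in }\{|y|<4\},
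\]
with $\nu>0$. Then $h=e^{\nu x}\varphi(y)$ is a solution. Let $u$ minimize $J_0$ in $\{|x|<2R,\ |y|<4\}$ with boundary values $h$. Then $u\le h$, so $u(-R,0)=0$ for large $R$ by Lemma \ref{basic}(c). Minimality and the Poincar\'e inequality in $y$ give $\int(h-u)^2d\mu\le CR$. Since $h$ is of order $e^{\nu R}$ near $(R,0)$, Lemma \ref{basic}(b) forces $u(R,0)>0$. Hence $F(u)$ meets the axis.
\end{proof}

\begin{theorem}\label{codim2}
Assume (H) with $m=2$, and let $u$ be a minimizer. Then $\Gamma(u)$ is empty if $d=2$, is locally finite if $d=3$, and has dimension at most $d-3$ in general. The bound is attained for every $d\ge3$ and $\alpha\in(-2,0)$.
\end{theorem}

\begin{proof}
By Theorem \ref{cones}, $\Gamma(u)=\Sigma(u)$. Lemma \ref{strat} and Proposition \ref{exist} then give everything except local finiteness. Let $d=3$, and suppose that distinct points $p_j\in\Gamma(u)$ converge to $p\in\Omega$. Blowing up at the scales $|p_j-p|$ gives a cone with a nonzero contact point. A blow-up at that point yields a planar cone, which is impossible.
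\end{proof}

\section{$C^{1,\sigma}$ regularity at the singular hypersurface}\label{reg}

In this section and the next, $m=1$. For a unit vector $e\in\R^{d-1}$ put $U_e(x,y)=U(x\cdot e,y)$. We write $x=(x_1,x')$ and identify $U$ with $U_{e_1}$. By Theorem \ref{cones}, the points of $\Gamma(u)\setminus\Sigma(u)$ are those at which some $U_e$ is a blow-up. We call them \emph{wedge points}. They all have density $\Theta_*:=W(U,1)$.

\begin{theorem}\label{main}
Assume (H) with $m=1$, and let $u$ be a minimizer. The set $\Sigma(u)$ is closed in $\Omega$ and has dimension at most $d-3$. It is empty if $d=2$ and locally finite if $d=3$. There is $\sigma=\sigma(d,\alpha)>0$ such that the following hold at each $p\in\Gamma(u)\setminus\Sigma(u)$.
\begin{enumerate}
\item[(a)] Let $n$ be a unit normal to $\N$ at $p$. There is a unit vector $e$, tangent to $\N$ at $p$, such that
\[
u(p+z)=\theta(p)^{-1/2}\,U(z\cdot e,z\cdot n)+O(|z|^{\beta+\sigma}).
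\]
\item[(b)] In suitable Fermi coordinates near $p$,
\[
\{u>0\}=\{x_1>\Psi(x',y)\},
\]
where $\Psi$ is of class $C^{1,\sigma}$ on each of the sets $\{y\ge0\}$ and $\{y\le0\}$. Along $\Gamma(u)$, both sheets of $F(u)$ meet $\N$ at the angle $\vt_\alpha$, measured inside $\{u>0\}$.
\end{enumerate}
\end{theorem}

The proof needs some notation and three lemmas. Put
\[
\lambda=\cot\vt_\alpha,\qquad K=\{U>0\}=\{x_1>\lambda|y|\},\qquad E=\{x_1=y=0\},
\]
and let $(r,\vt)$ be polar coordinates in the $(x_1,y)$-plane. For $p\in\{y=0\}$, we say that $u$ is \emph{$\eps$-flat} in $B_\rho(p)$, with direction $e$, if in this ball
\[
U\big((x-p)\cdot e-\eps\rho,\,y\big)\le u\le U\big((x-p)\cdot e+\eps\rho,\,y\big).
\]
The function $U$ is strictly increasing in $x_1$ on $\overline K$. Together with Lemma \ref{basic}(c), this gives:
\begin{equation}\label{close}
\text{a minimizer uniformly close enough to $U_e$ in $B_2$ is $\eps$-flat in $B_1$.}
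\end{equation}

The first lemma propagates flatness to all scales. It exploits the abundance of points of density $\Theta_*$, an idea familiar from Simon's work on cylindrical tangent cones \cite{S1}.

\begin{lemma}\label{propagate}
For each $\eps\in(0,1/20]$ there is $\delta>0$ with the following property. Let $u$ be a minimizer in $B_2$ with
\[
\|u-U\|_{L^\infty(B_2)}+\|(A-I,q-1)\|_{C^2(B_2)}\le\delta .
\]
Then $u$ is $\eps$-flat in $B_\rho(p)$ for all $p\in\Gamma(u)\cap B_{1/4}$ and $\rho\le1/8$.
\end{lemma}

\begin{proof}
\emph{Step 1: there are many wedge points.} Suppose that a minimizer $u$ is $\eps$-flat in $B_\rho(p)$ with direction $e$, and let $z\in\Gamma(u)\cap B_{\rho/2}(p)$. Then $|(z-p)\cdot e|\le\eps\rho$. Let $\xi\in\{y=0\}$ satisfy $\xi\perp e$ and $|\xi|<\eps\rho$. The function $u$ vanishes at $z+\xi-3\eps\rho e$ and is positive at $z+\xi+3\eps\rho e$, so the segment between these points meets $\Gamma(u)$. Hence $\Gamma(u)\cap B_{4\eps\rho}(z)$ has positive $(d-2)$-dimensional measure. By Lemma \ref{strat}, so does the set of wedge points in $B_{4\eps\rho}(z)$.

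\emph{Step 2: the conclusion holds at wedge points of $B_{1/2}$.} Take minimizers $u_j$ with $\delta_j\to0$, and wedge points $p_j\in B_{1/2}$. Set
\[
D_j(\rho)=\min_e\big\|(u_j)^{p_j}_\rho-U_e\big\|_{L^\infty(B_4)} .
\]
The normalizations at $p_j$ tend to the identity. By \eqref{close}, it is therefore enough to show that $D_j\to0$ uniformly on $(0,1/8]$.

Limit points of $p_j$ lie on $E$, so $u_j^{p_j}\to U$, and $D_j\to0$ on compact subsets of $(0,1/8]$. Since $\Theta(u_j,p_j)=\Theta_*$, Lemma \ref{weiss} also gives
\begin{equation}\label{pinch}
W(u_j^{p_j},\rho)\to\Theta_*\quad\text{uniformly for }0<\rho\le1/8 .
\end{equation}
Suppose that $D_j$ does not tend to $0$ uniformly. By continuity, along a subsequence there are $\rho_j\to0$ with $D_j(\rho_j)=\delta_0$, where $\delta_0>0$ is as small as we wish. By \eqref{pinch}, a further subsequence of $(u_j)^{p_j}_{\rho_j}$ converges to a cone $V$ of density $\Theta_*$. Its distance from the family $\{U_e\}$ is exactly $\delta_0$.

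By \eqref{close} and Step 1, the wedge points of $V$ have positive $(d-2)$-dimensional measure. They have density $\Theta_*$, so they lie in the spine. The spine thus has dimension at least $d-2$, and Theorem \ref{cones} gives $V=U_e$ for some $e$. This is a contradiction.

\emph{Step 3: wedge points are dense.} Let $z\in\Gamma(u)\cap B_{1/4}$, and let $\rho$ be its distance from the set of wedge points. By \eqref{close} and Step 1, $\rho$ is small if $\delta$ is small. If $\rho>0$, take a wedge point $p$ with $|z-p|<3\rho/2$. By Step 2, $u$ is $\eps$-flat in $B_{3\rho}(p)$. Step 1 then gives $\rho\le12\eps\rho<\rho$. Hence $\rho=0$. Flatness is preserved under limits of the center, and the lemma follows.
\end{proof}

We now turn to the linearized problem. Its weight is
\[
\m=\psi^2,\qquad\psi=|y|^{\alpha/2}\partial_1U\quad\text{in }K .
\]
The function $\psi$ depends only on $\vt$ and is even. For $\vt>0$, by \eqref{U} and \eqref{h},
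\begin{equation}\label{psi}
\psi=\frac{h_0\cos\vt-h_0'\sin\vt}{|h_0'(\vt_\alpha)|},\qquad
\psi'=-\frac{\kappa\,h_0}{|h_0'(\vt_\alpha)|\sin\vt}\le0 .
\end{equation}
In particular $\m\ge\sin^2\vt_\alpha$. Also $\partial_1U$ is smooth and positive on $\overline K\setminus E$, and $|\nabla U|\le C\partial_1U$.

\begin{lemma}\label{liouville}
Let $w$ be continuous and locally in $H^1(\m)$ on $\overline K\setminus E$, with $|w|\le C(1+|z|)\log(2+|z|)$. Suppose that
\begin{equation}\label{lin}
\int_K\m\,\nabla w\cdot\nabla\varphi=0
\end{equation}
for all Lipschitz $\varphi$ with compact support in $\overline K\setminus E$. Then $w$ is an affine function of $x'$.
\end{lemma}

\begin{proof}
Let $\varphi_k$ be the Neumann eigenfunctions of $-(\m\varphi')'=\nu_k^2\m\varphi$ on $(-\vt_\alpha,\vt_\alpha)$, with $0=\nu_0<\nu_1<\cdots$. This is a regular Sturm--Liouville problem, since $\m$ and $1/\m$ are integrable.

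We claim that $\nu_1>1$. The function $\varphi_1$ is odd, and we may take it positive on $(0,\vt_\alpha]$. Let $\xi=h_1/\psi$. Then $r\xi=r^\beta g_1/\partial_1U$ is a quotient of two solutions, so $-(\m\xi')'=\m\xi$. We have $\xi(0)=0$. By Lemma \ref{odelemma}(b) and \eqref{psi}, $\xi$ and $\xi'$ are positive on $(0,\vt_\alpha]$. Therefore
\[
(\nu_1^2-1)\int_0^{\vt_\alpha}\m\,\xi\varphi_1=(\m\,\xi'\varphi_1)(\vt_\alpha)>0,
\]
which proves the claim.

The coefficient $w_k(r,x')=\int w\varphi_k\m\,d\vt$ solves
\[
\mathcal L_kw_k:=\Big(\partial_r^2+\frac1r\partial_r+\Delta_{x'}-\frac{\nu_k^2}{r^2}\Big)w_k=0\qquad(r>0).
\]
Thus $w_0$ defines a harmonic function on $\R^d\setminus E$ that is locally bounded in $\R^d$. It extends across $E$, and its growth makes it an affine function of $x'$.

Let $k\ge1$, and fix $1<s<\min(2,\nu_1)$. We have
\[
\mathcal L_k|z|^s\le C|z|^{s-2},\qquad\mathcal L_kr^s\le-(\nu_k^2-s^2)|z|^{s-2},\qquad \mathcal L_kr^{-\nu_k}=0 .
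\]
So $Z=|z|^s+C'r^s+r^{-\nu_k}$ is a positive supersolution for large $C'$. The quotient $w_k/Z$ tends to $0$ as $r\to0$ and as $|z|\to\infty$. The maximum principle gives $w_k=0$.
\end{proof}

To reach \eqref{lin}, we describe $u$ as a domain variation of $U$, as De Silva and Roquejoffre \cite{DR} do in the thin problem. For $z\in\overline{\{u>0\}}$, define $\tau(z)\ge\lambda|y|$ by
\[
u(z)=U(\tau(z),y).
\]
The function $\tau$ is continuous and equals $\lambda|y|$ on $F(u)$. Flatness in $B_\rho(p)$ implies
\begin{equation}\label{tau}
|\tau-(x-p)\cdot e|\le\eps\rho\quad\text{on }\overline{\{u>0\}}\cap B_\rho(p).
\end{equation}
Conversely, \eqref{tau} implies flatness provided $u$ is positive somewhere in the convex set $\{(x-p)\cdot e-\lambda|y|>\eps\rho\}\cap B_\rho(p)$, since this set then contains no free boundary point.

Suppose that in some open set $\{u>0\}$ is a Lipschitz epigraph in the direction $e_1$, and that $|\nabla\tau-e_1|$ is small. Then $\Phi(z)=(\tau(z),x',y)$ is a bi-Lipschitz map onto a relatively open set $O\subset\overline K$. Write $\Phi^{-1}(z)=z-v(z)e_1$. Its Jacobian is $1-\partial_1v$, and
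\[
\nabla u\circ\Phi^{-1}=\nabla U+\frac{\partial_1U\,\nabla v}{1-\partial_1v}.
\]
The energy of $u$ thus becomes
\[
\int_O\Big(|y|^\alpha|\nabla U|^2+1-X\cdot\nabla v+\m\,G(\nabla v)+\m\,\mathcal R(z,v,\nabla v)\Big),
\]
where
\[
G(P)=\frac{|P|^2}{1-P_1},\qquad X=(|y|^\alpha|\nabla U|^2+1)e_1-2|y|^\alpha\partial_1U\,\nabla U .
\]
The remainder $\mathcal R(z,v,P)$ collects the terms containing $A-I$ and $q-1$, evaluated at $z-ve_1$. Recall that $1/\m$ and $\nabla U/\partial_1U$ are bounded and independent of $x'$. Hence for $|P|\le1/2$, the derivatives of $\mathcal R$ in $(x',v,P)$ of order at most $k$ are bounded by $C_k\|(A-I,q-1)\|_{C^k}$.

The field $X$ is divergence free in $K$ and tangent to the two faces. It is homogeneous of degree $0$, so it has no flux at $E$. The term $X\cdot\nabla v$ is therefore a null Lagrangian. Let $\varphi$ be Lipschitz with compact support in $O$; it need not vanish on $\partial K$. For small $t$, the function $v+t\varphi$ defines a competitor for $u$. Consequently
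\begin{equation}\label{hodo}
\int_O\m\,\Big(\big(DG(\nabla v)+D_P\mathcal R\big)\cdot\nabla\varphi+\partial_v\mathcal R\,\varphi\Big)=0 .
\end{equation}
Note that $DG(0)=0$ and $D^2G(0)=2I$.

The next lemma assumes flatness at all points and scales, in the spirit of \cite{S3}.

\begin{lemma}\label{improve}
There is $M=M(d,\alpha)\ge20$ with the following property. Let $0<\eps\le1/M$, and let $u$ be a minimizer in $B_M$ with $0\in\Gamma(u)$ and
\[
\|(A-I,q-1)\|_{C^2(B_M)}\le\eps/M .
\]
If $u$ is $\eps$-flat in every ball $B_\rho(p)\subset B_M$ with $p\in\Gamma(u)$, then $u$ is $\eps/2$-flat in $B_1$.
\end{lemma}

\begin{proof}
Suppose that $u_j$ and $\eps_j$ are counterexamples with $M_j\to\infty$. Let $e_j(p,\rho)$ be the directions of flatness, and rotate so that $e_j(0,1)=e_1$. By \eqref{tau}, the directions of two nested balls with comparable radii differ by at most $C\eps_j$. In particular $u_j\to U$ locally uniformly.

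Set $w_j=(\tau_j-x_1)/\eps_j$ on $\overline{\{u_j>0\}}$. Summing over dyadic scales, and using $\tau_j=0$ on $\Gamma(u_j)$, we find
\begin{align}
|w_j|&\le CR(1+\log R)&&\text{in }B_R,\quad1\le R\le M_j,\label{large}\\
|w_j-w_j(p)|&\le C\rho\log(1/\rho)&&\text{in }B_\rho(p),\quad p\in\Gamma(u_j)\cap B_2,\ \rho\le\tfrac12 .\label{small}
\end{align}

We first pass to the limit away from $E$. Near a point of $\partial K\setminus E$, Theorem \ref{classical}(b) shows that $\nabla\tau_j\to e_1$ uniformly, so \eqref{hodo} applies. Divide it by $2\eps_j$. We obtain a linear conormal problem for the bounded functions $v_j/\eps_j=w_j\circ\Phi_j^{-1}$. Its matrix tends uniformly to $\m I$, and its data tend uniformly to $0$. By the Caccioppoli and De Giorgi estimates, a subsequence converges uniformly, and weakly in $H^1$, to a local solution of \eqref{lin}.

On compact subsets of $K$, which may meet $\{y=0\}$, the functions $\phi_j=(u_j-U)/\eps_j=(\partial_1U+o(1))w_j$ are bounded. They solve
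\[
\dv(|y|^\alpha A_j\nabla\phi_j)=\dv\big(|y|^\alpha\eps_j^{-1}(I-A_j)\nabla U\big).
\]
By Theorem \ref{FKS}(d), a subsequence converges uniformly to a solution $\phi$ of $\dv(|y|^\alpha\nabla\phi)=0$. Since $\partial_1U$ is a positive solution of the same equation, $\phi/\partial_1U$ solves \eqref{lin} in $K$.

Along a subsequence, therefore, $w_j\to w$ locally uniformly away from $E$. By \eqref{large} and Lemma \ref{liouville}, $w$ is an affine function of $x'$.

Every point of $E\cap\overline B_1$ lies within $C\eps_j$ of $\Gamma(u_j)$. So \eqref{small} extends the convergence up to $E$:
\[
\sup_{\overline{\{u_j>0\}}\cap B_1}|w_j-w|\to0 .
\]
As $w_j(0)=0$, we have $w=b\cdot x'$ for some $b\in\R^{d-2}$. Let $\tilde e_j$ be the unit vector in the direction of $(1,\eps_jb)$. Then $|\tau_j-x\cdot\tilde e_j|=o(\eps_j)$ on $\overline{\{u_j>0\}}\cap B_1$. Thus $u_j$ is $\eps_j/2$-flat in $B_1$ for large $j$, a contradiction.
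\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\delta$ from Lemma \ref{propagate} with $\eps=1/M$, and decrease it if needed. Let $p$ be a wedge point. After normalizing, rescaling and rotating, we may assume that $p=0$ and
\begin{equation}\label{start}
\|u-U\|_{L^\infty(B_3)}+\|(A-I,q-1)\|_{C^2(B_3)}\le\delta/2 .
\end{equation}
Then Lemma \ref{propagate} applies to $u^{p'}$ for every $p'\in\Gamma(u)$ near $0$.

Fix such a point $p'$. Let $\mathcal E(R)$ be the least $\eps$ such that $u^{p'}$ is $\eps$-flat in all balls contained in $B_R$ and centered on $\Gamma(u^{p'})$. Then $\mathcal E(1/8)\le1/M$. If $B_\rho(z)\subset B_{R/(2M)}$ is one of these balls, apply Lemma \ref{improve} to $\rho^{-\beta}u^{p'}(z+\rho\,\cdot)$. Its coefficients are within $C\delta R$ of $(I,1)$ in $C^2(B_M)$. We obtain
\[
\mathcal E\Big(\frac R{2M}\Big)\le\frac12\max\{\mathcal E(R),\,CM\delta R\}.
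\]
Hence $\mathcal E(R)\le CR^{\sigma_0}$, with $\sigma_0=\log2/\log(2M)$. The directions of flatness converge geometrically to a vector $e(p')$, and
\begin{equation}\label{decay}
u^{p'}\text{ is $C\rho^{\sigma_0}$-flat in $B_\rho$ with direction $e(p')$, for all small }\rho .
\end{equation}
This proves (a), and shows that all contact points near $p$ are wedge points. Thus $\Sigma(u)$ is closed. Compare \eqref{decay} at two points, at a scale comparable to their distance. This shows that $e(\cdot)$ is $C^{0,\sigma_0}$ and that $\Gamma(u)$ is a $C^{1,\sigma_0}$ graph over $E$ near $0$.

Next let $z=(x,y)\in F(u)$ be near $0$, with $y\ne0$. Let $p'\in\Gamma(u)$ be a nearest point, and put $\rho=|z-p'|$. By \eqref{decay}, $\rho$ is comparable to $|y|$. Rescale $B_{c\rho}(z)$ to unit size. By Theorem \ref{classical}(b), the free boundary there is a graph with bounded $C^{1,\gamma}$ norm over a face of the tangent wedge at $p'$. By \eqref{decay}, its height is at most $C\rho^{\sigma_0}$. By interpolation, its $C^{1,\gamma/2}$ norm is at most $C\rho^\sigma$ for some $0<\sigma\le\min(\sigma_0,\gamma/2)$.

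It follows that on each side of $\N$ the inner normal of $\{u>0\}$ is $C^{0,\sigma}$ up to $\Gamma(u)$. On $\Gamma(u)$ it equals the normal of the corresponding face. In particular it has a positive $e_1$-component, so lines parallel to $e_1$ cross $F(u)$ exactly once near $0$. This proves (b). The angle in the original variables is still $\vt_\alpha$, because the differential of the Fermi chart at $p'$, composed with $A(p')^{1/2}$, is a similarity.

The dimension bound is Lemma \ref{strat}. Finally, let $d=3$, and suppose that distinct points $p_j\in\Sigma(u)$ converge to $p\in\Omega$. Blowing up at the scales $|p_j-p|$ gives a cone with a nonzero contact point, which is the limit of the rescaled $p_j$. The blow-ups at that point are invariant along a line, so they are wedges. Hence for large $j$ a rescaling of $u$ about $p_j$ satisfies \eqref{start}. The argument above used only \eqref{start}, so $p_j$ is a wedge point. This is a contradiction.
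\end{proof}

\section{Smoothness of the contact set}\label{edge}

Equation \eqref{hodo} has rough coefficients in $(x_1,y)$, but it is smooth in $x'$. This is enough to make the edge smooth.

\begin{theorem}\label{smooth}
In Theorem \ref{main}, $\Gamma(u)\setminus\Sigma(u)$ is a $C^\infty$ submanifold of $\N$ of dimension $d-2$.
\end{theorem}

We use Meyer's paralinearization \cite{Me}. It rests on the following summation lemma. If $k\ge1$ and $\|\partial^\iota f_j\|_{L^2(\R^n)}\le c_j2^{j(|\iota|-k)}$ for all $|\iota|\le k+1$ and $j\ge0$, then
\begin{equation}\label{sum}
\Big\|\sum_jf_j\Big\|_{H^k(\R^n)}\le C_k\|(c_j)\|_{\ell^2}.
\end{equation}

\begin{proof}
Let $d\ge3$. Fix a wedge point $p$, a large integer $k_0$, and a small $\delta>0$ depending on $k_0$. Rotate so that the blow-up at $p$ is $U$, and replace $u$ by $u^p_\rho$ with $\rho$ small.

\emph{Step 1: $|\nabla\tau-e_1|\le\delta$ in $\{u>0\}\cap B_3$.} Given a point $z$ of this set, rescale $u$ about a nearest point $p'\in\Gamma(u)$, at the scale $|z-p'|$. By \eqref{decay} and the continuity of $e(\cdot)$, these rescalings tend to $U$ as $\rho\to0$, uniformly in $z$. The image of $z$ stays away from $E$. So it suffices to show that the gradients also converge uniformly away from $E$.

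Off $\{y=0\}$, this follows from Theorem \ref{classical}(b) and interior estimates. Near a point of $K\cap\{y=0\}$, difference quotients bound all $x$-derivatives of the rescalings in $H^1(\mu)\subset H^1$. As $y$ is a single variable, these derivatives are bounded and equicontinuous. Since $A$ is block diagonal, the equation then reads $\partial_y(|y|^\alpha a\,\partial_yu)=O(|y|^\alpha)$. Thus $|\partial_yu|\le C|y|^{|\alpha|}$, and the gradients are equicontinuous. This proves the claim.

Consequently $v$ is defined on $\overline K\cap B_2$ and solves \eqref{hodo} there, edge included. The pair $\mathbf v=(v,\nabla v)$ satisfies $|\mathbf v|\le C\delta$. The set $\Gamma(u)$ is the graph $x_1=-v(0,x',0)$.

\emph{Step 2: paralinearization in $x'$.} Write \eqref{hodo} as
\begin{equation}\label{hodo2}
\int_K\m\,\big((\nabla v+N(z,\mathbf v))\cdot\nabla\varphi+b(z,\mathbf v)\varphi\big)=0,
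\end{equation}
where $N=\frac12D_P(G+\mathcal R)-P$ and $b=\frac12\partial_v\mathcal R$. These functions are smooth in $(x',\mathbf v)$, uniformly in $(x_1,y)$. For $|\mathbf v|\le C\delta$ and $\rho$ small, $D_{\mathbf v}N$ and its $x'$-derivatives up to order $k_0+1$ are $O(\delta)$. Multiply $\mathbf v$ and $N$ by a cutoff that equals $1$ on $B_1$ and is supported in $B_2$. Then \eqref{hodo2} remains true in $B_1$.

Let $\HH^k$ be the space of functions on $K$ whose $x'$-derivatives of order at most $k$ lie in $L^2(\m)$. Let $\Delta_j$, $j\ge0$, be the Littlewood--Paley projections in $x'$, and put $S_j=\sum_{i<j}\Delta_i$. A telescoping sum gives $N(z,\mathbf v)=N(z,0)+T\mathbf v$, where
\[
T=\sum_{j\ge0}M_j\Delta_j,\qquad M_j=\int_0^1D_{\mathbf v}N(z,S_j\mathbf v+t\Delta_j\mathbf v)\,dt .
\]
By the chain rule, $|\partial_{x'}^\iota M_j|\le C\delta\,2^{j|\iota|}$ for $|\iota|\le k_0+1$. Apply \eqref{sum} for each fixed $(x_1,y)$, and integrate. This shows that the linear operator $T$ has norm at most $C_{k_0}\delta$ on $\HH^k$ for $1\le k\le k_0$.

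\emph{Step 3: induction.} Difference quotients in \eqref{hodo2} give $\mathbf v\in\HH^1_{\rm loc}(B_1)$. Suppose that $\mathbf v\in\HH^k_{\rm loc}(B_1)$ with $1\le k<k_0$, and let $\zeta\in C_c^\infty(B_1)$. The commutator $[\zeta,\Delta_j]$ gains a factor $2^{-j}$, and it decays rapidly in $j$ on functions supported away from the support of $\zeta$. So \eqref{sum} yields
\[
\zeta T\mathbf v-T(\zeta\mathbf v)=\sum_jM_j[\zeta,\Delta_j]\mathbf v\in\HH^{k+1}.
\]
Put $w=\zeta v$ and $\mathbf w=(w,\nabla w)$. Then $\mathbf w-\zeta\mathbf v=(0,v\nabla\zeta)\in\HH^{k+1}$. Also $N(z,\mathbf v)$ and $b(z,\mathbf v)$ lie in $\HH^k_{\rm loc}(B_1)$, because $\mathbf v$ is bounded. Testing \eqref{hodo2} with $\zeta\varphi$, we get
\begin{equation}\label{fixed}
\int_K\m\,(\nabla w\cdot\nabla\varphi+w\varphi)=\int_K\m\,\big((Y-T\mathbf w)\cdot\nabla\varphi+f\varphi\big)
\end{equation}
for all compactly supported Lipschitz $\varphi$, with $Y\in\HH^{k+1}$ and $f\in\HH^k$.

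Without the term $T\mathbf w$, problem \eqref{fixed} is uniquely solvable in the energy space and commutes with translations in $x'$. Its solution therefore satisfies
\[
\|\mathbf w\|_{\HH^l}\le C\big(\|Y\|_{\HH^l}+\|f\|_{\HH^{l-1}}\big),\qquad l\ge1 .
\]
For small $\delta$, \eqref{fixed} is thus a fixed point equation for a map that contracts both $\HH^1$ and $\HH^{k+1}$. The two fixed points coincide, so $\mathbf w\in\HH^{k+1}$. By induction, $\mathbf v\in\HH^{k_0}_{\rm loc}(B_1)$.

\emph{Step 4: the trace on $E$.} Since $\m$ is bounded below, $\|\Delta_j(\zeta v)\|_{L^2(K)}\le C2^{-jk_0}$. The functions $\Delta_j(\zeta v)$ are uniformly Lipschitz on $\overline K$, and so
\[
\sup_{\overline K}|\Delta_j(\zeta v)|\le C\,2^{-2jk_0/(d+2)} .
\]
Hence $\Gamma(u)$ is of class $C^s$ near $p$ for all $s<2k_0/(d+2)$. Both $p$ and $k_0$ were arbitrary.
\end{proof}

\section{Generic regularity and global structure}\label{gen}

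In dimension three, the isolated exceptional points allowed by Theorem \ref{main} disappear after an arbitrarily small change of the boundary datum. The use of ordered families for this purpose follows \cite{FRS,FY}.

\begin{theorem}\label{generic}
Assume (H) with $d=3$ and $m=1$, and let $0\le f\in H^1(\Omega,\omega)$. For all but countably many $t>0$, every minimizer $u$ of $J(\cdot,\Omega)$ in $tf+H_0^1(\Omega,\omega)$ has $\Sigma(u)=\emptyset$.
\end{theorem}

\begin{lemma}\label{rigid}
Let $V$ and $V'$ be cones in $\R^3$, with $m=1$.
\begin{enumerate}
\item[(a)] If $V\le V'$, then $V'=V$ on $\{V>0\}$.
\item[(b)] If $V$ is monotone in a direction $e\in\{y=0\}$, then $V$ is a wedge.
\end{enumerate}
\end{lemma}

\begin{proof}
All nonzero points of $\Gamma(V)$ are wedge points, so $\Gamma(V)\cap S^2$ is finite by Theorem \ref{main}. The free boundary points off $\{y=0\}$ are smooth. Let $D$ be a component of $\{V>0\}\cap S^2$. By Lemma \ref{basic}(d), $\partial D$ is infinite, so it contains a smooth point.

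(a) Let $D'\supset D$ be the corresponding component for $V'$. The functions $V$ and $V'$ are first Dirichlet eigenfunctions of $D$ and $D'$ for the weighted operator on $S^2$, with the same eigenvalue. So $V\chi_D$ is also a first eigenfunction of $D'$. Thus $D=D'$ and $V'=cV$ on $D$. Condition \eqref{bern} gives $c=1$.

(b) We may assume that $\partial_eV\ge0$. Let $e'\in\{y=0\}$ be a unit vector orthogonal to $e$. Both $\partial_eV$ and $\partial_{e'}V$ are solutions in $\{V>0\}$. Differentiating \eqref{bern} along $F(V)$ shows that at smooth points both satisfy the same Robin condition
\[
\partial_\nu\phi=\tfrac12\,\partial_\nu\big(|y|^\alpha|\nabla V|^2\big)\,\phi .
\]
Suppose that $\partial_eV\not\equiv0$ on $D$. By the Harnack inequality and the Hopf lemma, it is positive on $\overline D\setminus\Gamma(V)$. The quotient $\xi=\partial_{e'}V/\partial_eV$ is homogeneous of degree $0$. It solves the Neumann problem in $D$ with weight $|y|^\alpha(\partial_eV)^2$. As in \cite{BCN}, testing with $\xi\zeta^2$ gives
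\[
\int_D|y|^\alpha(\partial_eV)^2|\nabla\xi|^2\zeta^2\le4\int_D|y|^\alpha|\nabla V|^2|\nabla\zeta|^2
\]
for all $\zeta$ that vanish near $\Gamma(V)$. By Lemma \ref{basic}(b) and homogeneity, the energy of $V$ on a spherical disc of radius $\rho$ centered on $\Gamma(V)$ is at most $C\rho^2$. Logarithmic cutoffs then show that $\xi$ is constant.

In either case, $V$ is invariant along a line of $\{y=0\}$ on the cone over $D$. This cone is thus the product of that line and a sector. As in Step 1 of the proof of Theorem \ref{cones}, it contains an open half-plane of $\{y=0\}$ bounded by the line. Different components are disjoint, so they have the same line. Now Theorem \ref{cones} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Let $u$ and $u'$ be minimizers for $t<t'$, and put $c=t'/t>1$. We claim that
\begin{equation}\label{order}
u'\ge c\,u .
\end{equation}
The energies of $\bar u=\max(u,u')$ and $\min(u,u')$ add up to those of $u$ and $u'$. Hence $\bar u$ is a minimizer for $t'$. The function $\varphi=(cu-\bar u)^+$ lies in $H^1_0(\Omega,\omega)$ and vanishes where $\bar u=0$. Compare $u$ with $u-s\varphi$, and $\bar u$ with $\bar u+s\varphi$, for $s>0$. This gives
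\[
\int\omega\nabla u\cdot\nabla\varphi\le0\le\int\omega\nabla\bar u\cdot\nabla\varphi,
\]
so $\varphi=0$. Where $u>0$ we get $\bar u\ge cu>u$, and thus $\bar u=u'$. This proves \eqref{order}. By blow-up and Lemma \ref{rigid}(a), the sets $\Gamma(u)$ and $\Gamma(u')$ are disjoint.

Suppose that for uncountably many $t$ there are a minimizer $u_t$ and a point $p_t\in\Sigma(u_t)$. The triples $(u_t,p_t,\Theta(u_t,p_t))$ lie in the separable metrizable space $C(\Omega)\times\Omega\times\R$. So there are $t$ and $t_j\ne t$, all on the same side of $t$, for which the triples of $t_j$ converge to the triple of $t$. Write $u_j,p_j$ and $u,p$ for the corresponding minimizers and points. Normalize the coordinates at $p$, and put $\rho_j=|p_j-p|>0$.

Along a subsequence,
\[
\frac{p_j-p}{\rho_j}\to e,\qquad u^p_{\rho_j}\to V,\qquad(u_j)^{p_j}_{\rho_j}\to V',
\]
where $V$ is a cone. For all $s>0$ and all small $\rho>0$, Lemma \ref{weiss} gives
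\[
\Theta(u,p)=\lim_j\Theta(u_j,p_j)\le W(V',s)\le W(u^p,\rho)+C\rho .
\]
Letting $\rho\to0$, we see that $V'$ is a cone with the same density as $V$.

By \eqref{order}, the functions $V'(\cdot-e)$ and $V$ are ordered. By homogeneity, $V'(\cdot-se)$ and $V$ are ordered in the same way for all $s\ge0$. For $s=0$, Lemma \ref{rigid}(a) and \eqref{vol} give $V'=V$. Hence $V$ is monotone in the direction $e$. By Lemma \ref{rigid}(b) it is a wedge, which contradicts $p\in\Sigma(u)$.
\end{proof}

Away from $\N$ the weight is locally Lipschitz, and $u$ is an almost minimizer of $\int(|\nabla u|^2+\omega^{-1}\chi_{\{u>0\}})$. Its free boundary there is $C^{1,\sigma}$ outside a closed set of dimension at most $d-3$; see \cite{DET}. Combining this with Theorems \ref{codim2}, \ref{main} and \ref{smooth} gives the global picture.

\begin{corollary}
Assume (H), with any $m$, and let $u$ be a minimizer. There is a closed set of dimension at most $d-3$, empty if $d=2$, outside which $F(u)$ is locally of one of two forms:
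\begin{enumerate}
\item[(a)] a $C^{1,\sigma}$ hypersurface disjoint from $\N$;
\item[(b)] two $C^{1,\sigma}$ sheets that meet along a smooth edge in $\N$, with opening $2\vt_\alpha$, bisected by $\N$.
\end{enumerate}
The second form occurs only if $m=1$.
\end{corollary}

In the plane, the description of the blow-up needs no smoothness of $\theta$. It holds under a homogenization hypothesis of the type used in \cite{LST}, with no rate of convergence.

\begin{corollary}
Let $d=2$. Assume (H), except that $\theta$ is only measurable and bounded between positive constants. Let $p\in\N\cap\Omega$ be a Lebesgue point of $\theta$, and let $u$ be a minimizer. If $m=2$, then $p\notin F(u)$. If $m=1$ and $p\in F(u)$, then
\[
u(p+z)=\theta(p)^{-1/2}\,U(z\cdot e,z\cdot n)+o(|z|^\beta),
\]
where $e$ is a unit tangent and $n$ a unit normal to $\N$ at $p$. In that case $\{u>0\}$ has Lebesgue density $\vt_\alpha/\pi$ at $p$.
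\end{corollary}

\begin{proof}
Let $p\in F(u)$, and use Fermi coordinates that are centered and orthonormal at $p$. By Lemmas \ref{basic} and \ref{compact}, the functions $\theta(p)^{1/2}\rho^{-\beta}u(\rho\,\cdot)$ are precompact as $\rho\to0$. Each limit $V$ is an entire minimizer of $J_0$ with $0\in\Gamma(V)$. For $m=2$ this contradicts Theorem \ref{codim2}.

Let $m=1$. By Lemma \ref{weiss}, the limits of $\rho^{-\beta}V(\rho\,\cdot)$ as $\rho\to0$ and as $\rho\to\infty$ are cones, hence wedges. So $W(V,\cdot)\equiv\Theta_*$, and $V$ is itself one of the two wedges. The set of all limits $V$ is connected, so it consists of a single wedge. The statement on the density follows from the convergence of the positivity sets in Lemma \ref{compact}.
\end{proof}

\end{document}
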